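\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Aggregation by weighted averaging]{Aggregation by weighted averaging:\\
a short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rule for aggregating finite sets of models has the weighted averaging property if the output of a disjoint union always lies between the outputs of its two parts. Hamze Bajgiran and Owhadi showed that, under a richness condition, every such rule ranks the models, gives them positive weights, and returns the weighted average of the top-ranked models in the set. In this paper, we give a short, self-contained proof of their theorem in full generality. It has two parts. (1) The weight ratios revealed by pairs of models multiply to one around every closed walk, which yields the ranking and the weights together. (2) There is no smallest set on which the resulting formula fails. The representation under strict averaging, on which the original proof depends, becomes a corollary, and so does the theorem of Billot, Gilboa, Samet, and Schmeidler.
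\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of \citet{HO}, which describes the rules that aggregate models (or choices, beliefs, or preferences) recursively. A rule assigns an output vector to each finite set of models. The \emph{weighted averaging axiom} asks that, however a set is split in two, its output lie on the segment joining the outputs of the parts. For rules meeting a richness condition, the theorem draws the following conclusion.

\emph{One weak order and one positive weight function account for the whole rule: from any set, keep the top-ranked models and average their outputs with these weights.}

The only earlier proof of the full statement that we know of is the original one. It first treats the strict version of the axiom, by an induction on the size of the set. It then constructs the order, runs two more inductions to show that low-ranked models are ignored, recovers the strict axiom inside each equivalence class, and applies the strict theorem there. The transitivity of the order and each of the three inductions need separate arguments for collinear and noncollinear outputs.

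Our simplification is two-fold. (1) The order and the weights come from a single identity, which says that pairwise weight ratios multiply to one around closed walks. The order is reachability, so it is transitive by definition, and the weights are products along walks. (2) We compare the given rule directly with the final formula, on a smallest set where they differ. This one argument has no cases and replaces all three inductions. It does not need the strict theorem, nor any separate treatment of low-ranked models or repeated outputs. The whole proof uses only elementary facts about lines and triangles.

Section~\ref{sec:model} states the theorem and its strict version. Section~\ref{sec:belief} deduces the theorem of \citet{BGSS}. Section~\ref{sec:lit} discusses earlier work and the ideas taken from it. The two theorems are proved in the Appendix.

\section{Model aggregation}\label{sec:model}

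Throughout, $X$ is a nonempty set of models, of any cardinality, $X^*$ is the family of its nonempty finite subsets, and $H$ is a real vector space.\footnote{\citet{HO} take $H$ to be a Hilbert or normed space. No topology is needed here.} An \textbf{\emph{aggregation rule}} is a map $f:X^*\to H$. We abbreviate $f(\{x\})$ to $f(x)$ and write $[p,q]$ for the closed segment between $p,q\in H$. The definitions and theorems below are those of \citet{HO}, and the theorems keep their original numbers.

\begin{definition}
The rule $f$ satisfies the \textbf{\emph{weighted averaging}} axiom if, whenever $A,B\in X^*$ are disjoint, there is a $\lambda\in[0,1]$ with
\[
f(A\cup B)=\lambda f(A)+(1-\lambda)f(B).
\]
It satisfies the \textbf{\emph{strict weighted averaging}} axiom if $\lambda$ can always be taken in $(0,1)$.
\end{definition}

\begin{definition}
The rule $f$ is \textbf{\emph{rich}} if its range contains three noncollinear points.
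\end{definition}

\begin{theorem}\label{thm:strict}
For a rich aggregation rule $f$, these two statements are equivalent.
\begin{enumerate}
\item $f$ satisfies the strict weighted averaging axiom.
\item For some $w:X\to(0,\infty)$ and all $A\in X^*$,
\begin{equation}\label{eq:strict}
f(A)=\frac{\sum_{x\in A}w(x)f(x)}{\sum_{x\in A}w(x)}.
\end{equation}
\end{enumerate}
When they hold, $w$ is unique up to a positive factor.
\end{theorem}

Without strictness, one model may override another. Richness is then required among models that do not override each other.

\begin{definition}\label{def:sr}
The rule $f$ is \textbf{\emph{strongly rich}} if each $x\in X$ admits $y,z\in X$ for which $f(x),f(y),f(z)$ are not collinear,
\[
f(\{x,y\})\notin\{f(x),f(y)\},\qquad\text{and}\qquad f(\{x,z\})\notin\{f(x),f(z)\}.
\]
\end{definition}

A \textbf{\emph{weak order}} is a reflexive, transitive, and complete relation $\succcurlyeq$. We write $x\sim y$ when $x\succcurlyeq y\succcurlyeq x$, and we put
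\[
M(A,\succcurlyeq)=\{x\in A:\ x\succcurlyeq y\text{ for all }y\in A\}.
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
For a strongly rich aggregation rule $f$, these two statements are equivalent.
\begin{enumerate}
\item $f$ satisfies the weighted averaging axiom.
\item For some weak order $\succcurlyeq$ on $X$, some $w:X\to(0,\infty)$, and all $A\in X^*$,
\begin{equation}\label{eq:main}
f(A)=\frac{\sum_{x\in M(A,\succcurlyeq)}w(x)f(x)}{\sum_{x\in M(A,\succcurlyeq)}w(x)}.
\end{equation}
\end{enumerate}
When they hold, $\succcurlyeq$ is unique, and $w$ is unique up to a positive factor on each equivalence class of $\succcurlyeq$.
\end{theorem}

Distinct models may have the same output in both theorems. The richness hypotheses cannot be dropped; see \citet[Example~3]{HO}.

\section{Belief Formation}\label{sec:belief}

In the setting of \citet{BGSS}, a belief $p(D)\in H$ is attached to each \emph{database} $D$, that is, to each nonempty finite sequence from a set $C$ of cases. A database may repeat a case. Labeling the repetitions reduces their representation to Theorem~\ref{thm:strict}.

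\begin{corollary}[Billot, Gilboa, Samet, and Schmeidler]
Suppose that $p(D)$ does not depend on the order of the entries of $D$, that the range of $p$ is not collinear, and that the belief attached to the concatenation of any $D$ and $E$ equals $\lambda p(D)+(1-\lambda)p(E)$ for some $\lambda\in(0,1)$. Then there is a function $s:C\to(0,\infty)$ such that, for every database,
\[
p(c_1,\dots,c_n)=\frac{\sum_j s(c_j)\,p(c_j)}{\sum_j s(c_j)}.
\]
\end{corollary}

\begin{proof}
Let $X=C\times\mathbb N$, and let $f(A)$ be the belief attached to the list of first coordinates of the elements of $A$. Theorem~\ref{thm:strict} gives weights $w(c,i)$. Given $c$, choose $d\in C$ with $p(d)\ne p(c)$. The point $f(\{(c,i),(d,1)\})=p(c,d)$ determines $w(c,i)/w(d,1)$, so $s(c):=w(c,i)$ does not depend on $i$.
\end{proof}

\section{Related Literature}\label{sec:lit}

Theorems~\ref{thm:strict} and~\ref{thm:main} are due to \citet{HO}, who apply the representation to statistical decision rules in \citet{HO2}. We claim only a simpler proof. Their proof of the strict case adapts that of \citet{BGSS}. From this line of work we take two devices: locating an output by splitting a set in several ways, and adjoining a model whose output is off a given line. A splitting of the shape used in our Step~3 also occurs, for a single element, in their proof that low-ranked models are ignored. Here it is applied to every element of a minimal counterexample, and it then yields the entire formula.

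Repeated outputs need extra care in the earlier arguments. \citet{Wang} supplements the proof of \citet{BGSS} to cover distinct cases that induce the same belief. Similarly, Step~4 of the proof of Theorem~1 in \citet{HO} applies the noncollinear case to a set $\{y,x_1,\dots,x_k\}$, whose outputs are collinear if $f(x_1)=\dots=f(x_k)$. Our Step~3 is unaffected by such coincidences.

Our Lemma~\ref{lem:triangle} is Ceva's theorem in barycentric coordinates. It corresponds to Lemma~2 of \citet{HO} together with the noncollinear case of their transitivity argument. The same multiplicative identity is the no-arbitrage condition of \citet{BS} in social choice and the product rule of \citet{Luce} in stochastic choice. Recovering weights from a condition on cycles is classical, as in the reversibility criterion of \citet{Kol}, and defining an order by reachability is standard in revealed preference theory. Lemma~\ref{lem:walk} makes both constructions available at once, because it allows zero ratios and arbitrary positions of the outputs.

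In choice theory, \citet{AES} characterize the Luce rule through strict averaging and continuity of average choices, a setting in which $f(x)=x$. \citet{CLMMR} obtain maximization of an order followed by weighted tie-breaking from Luce's choice axiom. There the full choice distribution is observed, which amounts to affinely independent outputs. Neither result contains Theorem~\ref{thm:main}, and neither is used below.

\begin{thebibliography}{9}

\bibitem[Ahn et~al.(2018)]{AES}
D.~S. Ahn, F.~Echenique, and K.~Saito (2018).
On path independent stochastic choice.
\emph{Theoretical Economics} 13, 61--85.

\bibitem[Baucells and Shapley(2008)]{BS}
M.~Baucells and L.~S. Shapley (2008).
Multiperson utility.
\emph{Games and Economic Behavior} 62, 329--347.

\bibitem[Billot et~al.(2005)]{BGSS}
A.~Billot, I.~Gilboa, D.~Samet, and D.~Schmeidler (2005).
Probabilities as similarity-weighted frequencies.
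\emph{Econometrica} 73, 1125--1136.

\bibitem[Cerreia-Vioglio et~al.(2021)]{CLMMR}
S.~Cerreia-Vioglio, P.~O. Lindberg, F.~Maccheroni, M.~Marinacci, and A.~Rustichini (2021).
A canon of probabilistic rationality.
\emph{Journal of Economic Theory} 196. arXiv:2007.11386.

\bibitem[Hamze Bajgiran and Owhadi(2021a)]{HO}
H.~Hamze Bajgiran and H.~Owhadi (2021a).
Aggregation of models, choices, beliefs, and preferences.
arXiv:2111.11630.

\bibitem[Hamze Bajgiran and Owhadi(2021b)]{HO2}
H.~Hamze Bajgiran and H.~Owhadi (2021b).
Aggregation of Pareto optimal models.
arXiv:2112.04161.

\bibitem[Kolmogorov(1936)]{Kol}
A.~N. Kolmogorov (1936).
Zur Theorie der Markoffschen Ketten.
\emph{Mathematische Annalen} 112, 155--160.

\bibitem[Luce(1959)]{Luce}
R.~D. Luce (1959).
\emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley.

\bibitem[Wang(2019)]{Wang}
F.~Wang (2019).
Probabilities as similarity-weighted frequencies: A comment.
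\emph{Econometrica}.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with some notation and two lemmas, for a strongly rich rule $f$ that satisfies the weighted averaging axiom.

Write $x\to y$ if $f(\{x,y\})\ne f(y)$. In that case the axiom implies that $f(x)\ne f(y)$ and that there is a unique $\rho(x,y)\in[0,\infty)$ with
\begin{equation}\label{eq:rho}
f(\{x,y\})=\frac{f(x)+\rho(x,y)f(y)}{1+\rho(x,y)}.
\end{equation}
This ratio is positive exactly when $y\to x$ holds as well, and we then write $x\leftrightarrow y$. Two facts are immediate.
\begin{itemize}
\item[(a)] If $f(x)\ne f(y)$, then $x\to y$ or $y\to x$.
\item[(b)] For every $x$ and every line $\ell$ through $f(x)$, there is a $t\leftrightarrow x$ with $f(t)\notin\ell$. (Take one of the models $y,z$ of Definition~\ref{def:sr}.)
\end{itemize}

\begin{lemma}\label{lem:triangle}
If $x\to y\to z$ and $f(x),f(y),f(z)$ are not collinear, then $x\to z$ and $\rho(x,z)=\rho(x,y)\rho(y,z)$.
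\end{lemma}

\begin{proof}
By the axiom, $f(\{x,y,z\})=\alpha f(x)+\beta f(y)+\gamma f(z)$ with $\alpha+\beta+\gamma=1$, and by noncollinearity these coefficients are unique. Splitting $\{x,y,z\}$ into $\{x,y\}$ and $\{z\}$ shows that $(\alpha,\beta)$ is a multiple of the pair of coefficients of $f(\{x,y\})$, so $\beta=\rho(x,y)\alpha$. Splitting off $x$ gives $\gamma=\rho(y,z)\beta$ in the same way. Hence $\alpha\ne0$, since otherwise all three coefficients would vanish. Splitting off $y$ shows that $(\alpha,\gamma)$ is a multiple of the pair of coefficients of $f(\{x,z\})$. Therefore $x\to z$ and $\rho(x,z)=\gamma/\alpha=\rho(x,y)\rho(y,z)$.
\end{proof}

A \emph{walk} is a sequence $x_0\to x_1\to\dots\to x_n$ with $n\ge0$. It is \emph{closed} if $x_n=x_0$. Its \emph{value} is $\prod_{i=1}^n\rho(x_{i-1},x_i)$, which is $1$ when $n=0$.

\begin{lemma}\label{lem:walk}
Every closed walk has value $1$.
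\end{lemma}

\begin{proof}
Suppose not, and take a shortest closed walk $x_0\to\dots\to x_n$ whose value $v$ is not $1$. For $0<i<n$ the outputs $f(x_{i-1}),f(x_i),f(x_{i+1})$ are collinear, since otherwise Lemma~\ref{lem:triangle} would let us delete $x_i$ without changing $v$. As consecutive outputs are distinct, all the $f(x_i)$ lie on one line $\ell$.

By (b), choose $t\leftrightarrow x_0$ with $f(t)\notin\ell$. For $i=1,\dots,n$ in turn, Lemma~\ref{lem:triangle} applied to $t\to x_{i-1}\to x_i$ gives $t\to x_i$ and $\rho(t,x_i)=\rho(t,x_{i-1})\rho(x_{i-1},x_i)$. Thus $\rho(t,x_0)=\rho(t,x_n)=\rho(t,x_0)\,v$. Since $\rho(t,x_0)>0$, we get $v=1$, a contradiction.
\end{proof}

\subsubsection{Proving necessity and uniqueness}\label{sec:nec}

Given any weak order $\succcurlyeq$ and any positive $w$, let $g(A)$ be the right-hand side of \eqref{eq:main}, and let $W(A)$ be its denominator. Take disjoint $A,B\in X^*$. If the top elements of one set rank strictly above those of the other, then $g(A\cup B)$ is $g(A)$ or $g(B)$. If they are tied, then
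\begin{equation}\label{eq:tie}
g(A\cup B)=\frac{W(A)\,g(A)+W(B)\,g(B)}{W(A)+W(B)}.
\end{equation}
So $g$ satisfies the weighted averaging axiom. In particular, (2) implies (1).

Now let $(\succcurlyeq,w)$ represent $f$. If $f(x)\ne f(y)$, then \eqref{eq:main} for $\{x,y\}$ shows that $x\succcurlyeq y$ if and only if $x\to y$, and that $w(y)/w(x)=\rho(x,y)$ when $x\sim y$. If $f(x)=f(y)$, take $t\leftrightarrow x$. Its output differs from theirs, so the previous sentence gives $t\sim x$. It also shows that $x\succcurlyeq y$ if and only if $t\to y$, and that $w(y)/w(x)=\rho(x,t)\rho(t,y)$ when $x\sim y$. Hence $f$ determines the order and all weight ratios within each class.

\subsubsection{Proving sufficiency}

Assume (1).

\medskip
\noindent\textbf{Step 1: the order and the weights.}
Define $x\succcurlyeq y$ to mean that there is a walk from $x$ to $y$. This relation is reflexive and transitive. By (a), models with different outputs are comparable. If $f(x)=f(y)$, take $t\leftrightarrow x$. Then $t\sim x$, and $t$ is comparable with $y$ because $f(t)\ne f(y)$. So $\succcurlyeq$ is a weak order.

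Fix a model $o$ in each equivalence class. For $x\sim o$, let $w(x)$ be the value of a walk from $o$ to $x$. Closing this walk with a fixed walk from $x$ to $o$, of value $v$, gives $w(x)v=1$ by Lemma~\ref{lem:walk}. So $w(x)$ is positive and does not depend on the walk chosen. Consequently,
\begin{equation}\label{eq:w}
w(y)=w(x)\rho(x,y)\qquad\text{whenever }x\sim y\text{ and }x\to y.
\end{equation}
Let $g$ be the rule built from $(\succcurlyeq,w)$ in Section~\ref{sec:nec}. We must show that $f=g$.

\medskip
\noindent\textbf{Step 2: sets with at most two elements.}
The two rules agree on singletons, and on pairs $\{x,y\}$ with $f(x)=f(y)$. For any other pair we may assume $x\to y$, by (a). If $x\sim y$, they agree on $\{x,y\}$ by \eqref{eq:rho} and \eqref{eq:w}. If not, then $x$ ranks strictly above $y$ and $y\to x$ fails, so both rules return $f(x)$.

\medskip
\noindent\textbf{Step 3: all sets.}
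We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $f(S)\ne g(S)$, and that $S$ splits into two nonempty sets $B,C$ with $f(B)=g(B)$ and $f(C)=g(C)$. Then $f(B)$ and $f(C)$ lie on the line through $f(S)$ and $g(S)$.
\end{itemize}
Indeed, both rules satisfy the axiom, so the segment $[f(B),f(C)]$ contains the two distinct points $f(S)$ and $g(S)$.

Suppose that $A$ is a set of least cardinality with $f(A)\ne g(A)$, and let $\ell$ be the line through these two points. By Step~2, $|A|\ge3$. By $(*)$, the line $\ell$ contains $f(x)$ and $f(A\setminus\{x\})$ for every $x\in A$.

Pick $a\in M(A,\succcurlyeq)$ and, by (b), a model $t\leftrightarrow a$ with $f(t)\notin\ell$. Then $t\notin A$ and $t\sim a$. Put $S=A\cup\{t\}$. By \eqref{eq:tie}, $g(S)$ lies strictly between $g(A)$ and $f(t)$, so $g(S)\notin\ell$. On the other hand, $f(S)$ lies on $[f(A),f(t)]$, which meets $[g(A),f(t)]$ only at $f(t)$. Hence $f(S)\ne g(S)$, and the line $\ell'$ through these two points is different from $\ell$.

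For each $x\in A$, split $S$ into $\{x,t\}$ and $A\setminus\{x\}$. Both parts have fewer elements than $A$, so $(*)$ gives $f(A\setminus\{x\})\in\ell'$. Since $\ell$ and $\ell'$ share at most one point, there is a single point $p$ such that
\[
f(A\setminus\{x\})=g(A\setminus\{x\})=p\qquad\text{for all }x\in A.
\]
Choose $q\in\{f(A),g(A)\}$ with $q\ne p$. The axiom gives $q\in[p,f(x)]$ for every $x\in A$. So all the outputs $f(x)$, $x\in A$, lie on the open half-line from $p$ through $q$, which is convex and does not contain $p$. But $p=g(A\setminus\{a\})$ is an average of some of these outputs. This contradiction shows that $f=g$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}

Equation \eqref{eq:tie}, with all models tied, shows that (2) implies (1).

Assume (1). Each $f(A)$ is a convex combination of outputs of single models, so by richness these outputs are not collinear. Given $x$, we can therefore find $y,z$ with $f(x),f(y),f(z)$ not collinear. By strictness, $f(\{u,v\})\notin\{f(u),f(v)\}$ whenever $f(u)\ne f(v)$. Hence $f$ is strongly rich, Theorem~\ref{thm:main} applies, and any two models with different outputs are tied. Two models with the same output are both tied with a model whose output is different. So there is only one equivalence class, \eqref{eq:main} reduces to \eqref{eq:strict}, and $w$ is unique up to a positive factor. \qed

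\end{document}
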